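\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\JK}{\mathcal{J}_K}
\begin{document}
\title[Directly finite semiprime isoartinian rings are noetherian]%
{A semiprime isoartinian ring is noetherian\\ if and only if it is directly finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is right isoartinian if the terms of each descending chain of right ideals are eventually
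isomorphic. Nazemian and Yazdonov recently found a prime isoartinian ring that is not noetherian,
answering a question of Facchini and Nazemian. We determine exactly when this happens: a semiprime
right isoartinian ring is right noetherian if and only if $xy=1$ implies $yx=1$. Over a field $K$,
every counterexample therefore contains the algebra $K\langle x,y\mid xy=1\rangle$, which is itself
a counterexample. We also prove a structure theorem for the non-noetherian rings, characterize the
von Neumann regular isoartinian rings, and construct prime examples with a prescribed corner ring
or a prescribed factor ring.
\end{abstract}
\maketitle

\section{Introduction}
All rings are associative and have an identity, and modules are unital right modules unless we say
otherwise. A ring $R$ is \emph{right isoartinian}~\cite{FN} if in every chain
\[
A_1\supseteq A_2\supseteq A_3\supseteq\cdots
\]
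of right ideals all but finitely many terms are isomorphic to one another. A nonzero module is
\emph{isosimple} if it is isomorphic to each of its nonzero submodules. A ring is \emph{directly
finite} if $xy=1$ implies $yx=1$.

Facchini and Nazemian showed that a semiprime right isoartinian ring of finite right Goldie
dimension is right noetherian, and is then a finite product of matrix rings over principal right
ideal domains \cite[Theorems~4.6 and~4.7]{FN}. They removed the hypothesis on the Goldie dimension
for commutative rings \cite[Corollary~4.8]{FN}, and asked whether it can always be removed
\cite[Question~4.11(2)]{FN}. Nazemian and Yazdonov \cite[Theorem~1.1]{NY} proved that it cannot. For
each field $K$ they gave a ring of operators on $K[[X]]$ that is prime and isoartinian on both
sides, but noetherian on neither.

Their ring contains a shift operator with a one-sided inverse. Our main result is that no
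counterexample can avoid this feature. Write $\JK=K\langle x,y\mid xy=1\rangle$ for the Jacobson
algebra~\cite{Ja}.

\begin{theorem}\label{thm:main}
The following are equivalent for a semiprime right isoartinian ring $R$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R$ is right noetherian;
\item $R$ has no infinite set of orthogonal idempotents;
\item $R$ is directly finite;
\item there is no isosimple right ideal $U$ with $R_R\cong R_R\oplus U$.
\end{enumerate}
If $R$ is an algebra over a field $K$, these conditions fail if and only if $R$ has a subalgebra
isomorphic to $\JK$. The algebra $\JK$ is itself prime, right and left isoartinian, and neither
right nor left noetherian.
\end{theorem}

The substance of the theorem is the implication (4)$\Rightarrow$(1), where idempotents have to be
produced from the chain condition alone. The last sentence follows from known results: the
one-sided ideals of $\JK$ were studied by Gerritzen~\cite{Ge}, and they are listed up to isomorphism
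by Iovanov and Sistko~\cite{IS}.

Thus the question of Facchini and Nazemian has a positive answer for every class of directly finite
rings, for instance for PI rings, semilocal rings and left noetherian rings. Also, $\JK$ has the
basis $\{y^ix^j\}$ and so has quadratic growth. Hence the least Gelfand--Kirillov dimension of a
counterexample is exactly $2$.

The same method gives information on the rings that are not noetherian.

\begin{theorem}\label{thm:structure}
Let $R$ be a semiprime right isoartinian ring, and let $I$ be the sum of its isosimple right ideals.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $I$ is an ideal, and $R/I$ is right isoartinian and has no infinite set of orthogonal
idempotents. If $R/I$ is semiprime, then it is a finite product of matrix rings over principal
right ideal domains.
\item If $R$ is prime, then every isosimple right ideal is projective, and $I=ReR$ for an
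idempotent $e$ such that $eRe$ is a principal right ideal domain.
\end{enumerate}
\end{theorem}

For von Neumann regular rings we obtain a complete characterization.

\begin{theorem}\label{thm:regular}
A von Neumann regular ring $R$ is right isoartinian if and only if it is left isoartinian, if and
only if it has the following three properties:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R/\Soc R$ is semisimple artinian;
\item $R$ has finitely many minimal right ideals up to isomorphism;
\item $X\cong X\oplus U$ whenever a principal right ideal $X$ contains an infinite direct sum of
copies of a minimal right ideal $U$.
\end{enumerate}
\end{theorem}

In the example of~\cite{NY}, both $eRe$ and $R/I$ are fields. Our last theorem shows that $eRe$ can
be any principal right ideal domain over $K$, and that $R/I$ need not be semiprime.

\begin{theorem}\label{thm:examples}
Let $K$ be a field.
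\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $S$ be a $K$-algebra that is a principal right ideal domain. There is a prime right
isoartinian algebra $R_S$, noetherian on neither side, with an idempotent $e$ such that $eR_S$ is
isosimple and $eR_Se\cong S$. It is left isoartinian if and only if $S$ is a principal left ideal
domain, and its socle is zero unless $S$ is a division ring.
\item Let $K$ be infinite, and let $\Lambda\ne0$ be a finite-dimensional $K$-algebra whose simple
modules are one-dimensional. There is a prime, right and left isoartinian algebra $R_\Lambda$,
noetherian on neither side, with $R_\Lambda/\Soc R_\Lambda\cong\Lambda\otimes_KK(t)$.
\end{enumerate}
\end{theorem}

Over an algebraically closed field, every nonzero finite-dimensional algebra is Morita equivalent to
an algebra $\Lambda$ as in~(2).

\section{Isosimple right ideals}\label{sec:isosimple}
In Sections~\ref{sec:isosimple}--\ref{sec:factor}, $R$ is a semiprime right isoartinian ring and $I$
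is the sum of its isosimple right ideals. The tools of the present section are largely those
of~\cite{FN}; see also \cite[Section~1]{YZ}. We prove them in the form we need.

\begin{lemma}\label{lem:chains}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every nonempty set of right ideals has an \emph{isominimal} member, that is, a member $X$
which is isomorphic to every member contained in $X$.
\item Two modules that embed in $R_R$ and in each other are isomorphic.
\item If $A'\subseteq A$ are isomorphic principal right ideals, then $A/A'$ is noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise there is a descending chain in which no two consecutive terms are isomorphic.

(b) We may assume that the modules are right ideals $A\supseteq B$ and that $\varphi\colon A\to B$
is a monomorphism. The terms of the chain
\[
A\supseteq B\supseteq\varphi(A)\supseteq\varphi(B)\supseteq\varphi^2(A)\supseteq\cdots
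\]
are alternately isomorphic to $A$ and to $B$. Hence $A\cong B$.

(c) By (b), every right ideal between $A'$ and $A$ is isomorphic to $A$, hence cyclic.
\end{proof}

By (a), every nonzero right ideal contains an isosimple one. All submodules of an isosimple module
$U$ are cyclic, so $U$ is noetherian. It therefore has a uniform submodule, and so is uniform. A
nonzero endomorphism $f$ of $U$ is injective, because $U/\ker f\cong U$ and $U$ is noetherian.

We shall use freely that isomorphic right ideals have the same right annihilator. Also, since $R$ is
semiprime, right ideals $A$ and $B$ satisfy $AB=0$ if and only if $BA=0$.

\begin{lemma}\label{lem:hom}
Let $U$ be an isosimple right ideal and $A$ a right ideal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every nonzero homomorphism $f\colon U\to R$ is injective.
\item If $\pi\colon A\to U$ is a nonzero homomorphism, then $A$ contains a copy $U'$ of $U$ with
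$U'\cap\ker\pi=0$.
\item $A$ contains a copy of $U$ if and only if $AU\ne0$, if and only if $\Hom_R(A,U)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $f(Uf(U))=f(U)^2\ne0$, so $uf(U)\ne0$ for some $u\in U$. The endomorphism
$z\mapsto uf(z)$ of $U$ is nonzero, hence injective. So $f$ is injective.

(b) Since $\pi(A)\cong U$ and $U^2\ne0$, there is $a\in A$ with $\pi(a)U\ne0$. The endomorphism
$z\mapsto\pi(az)$ of $U$ is nonzero, hence injective. Take $U'=aU$.

(c) If $A$ contains a copy of $U$, then $AU\ne0$ because $U^2\ne0$. If $AU\ne0$, then $UA\ne0$, so
left multiplication by some $u\in U$ is a nonzero homomorphism $A\to U$. The remaining implication
is (b).
\end{proof}

By (a), $I$ is an ideal, and so is the sum $I_U$ of the right ideals isomorphic to $U$. By (c),
non-isomorphic isosimple right ideals annihilate each other.

\begin{definition}
For modules $U\ne0$ and $A$, let $d_U(A)\in\{0,1,2,\dots,\infty\}$ be the supremum of the integers
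$n$ such that the direct sum $U^{(n)}$ of $n$ copies of $U$ embeds in $A$.
\end{definition}

\begin{lemma}\label{lem:peel}
Let $U$ be an isosimple right ideal and $A$ a right ideal. There is a chain of right ideals
$A=A_0\supseteq A_1\supseteq\cdots$, indexed by the integers $0\le n\le d_U(A)$, such that for
$n\ge1$
\[
A/A_n\cong U^{(n)}\qquad\text{and}\qquad A_n\oplus U\ \text{embeds in}\ A_{n-1}.
\]
If $d=d_U(A)$ is finite, then $A_d$ contains no copy of $U$.
\end{lemma}
\begin{proof}
As long as $UA_{n-1}\ne0$, choose $u_n\in U$ with $u_nA_{n-1}\ne0$, and put
$A_n=\{a\in A_{n-1}:u_na=0\}$. By Lemma~\ref{lem:hom}(b), $A_{n-1}\supseteq A_n\oplus U_n'$ with
$U_n'\cong U$. Thus $A\supseteq A_n\oplus U_1'\oplus\dots\oplus U_n'$, so $U^{(n)}$ embeds both in
$A$ and in $A/A_n$. On the other hand, $a\mapsto(u_1a,\dots,u_na)$ embeds $A/A_n$ in $U^{(n)}$.
Lemma~\ref{lem:chains}(b) gives $A/A_n\cong U^{(n)}$.

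If the process never stops, then $d_U(A)=\infty$. Suppose that it stops at $n$, so that $UA_n=0$.
By Lemma~\ref{lem:hom}(c), no submodule of $A_n$ has a nonzero homomorphism to $U$. Hence a copy of
$U^{(m)}$ in $A$ meets $A_n$ trivially, and so embeds in $U^{(n)}$. Comparing Goldie dimensions
gives $m\le n$. Thus $n=d_U(A)$.
\end{proof}

\begin{lemma}\label{lem:finite}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Up to isomorphism, $R$ has only finitely many isosimple right ideals, say $U_1,\dots,U_k$.
\item If $A$ is a right ideal and every $n_j=d_{U_j}(A)$ is finite, then
$A\cong\bigoplus_jU_j^{(n_j)}$. In particular $A\subseteq I$.
\item $I=\{\,a\in R: aR\text{ is noetherian}\,\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $U_1,U_2,\dots$ are pairwise non-isomorphic, and put $Z_n=\sum_{i\ge n}U_i$. Then
$Z_nU_n\ne0=Z_{n+1}U_n$. So $Z_n\not\cong Z_{n+1}$ for every $n$, a contradiction.

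(b) By Lemma~\ref{lem:peel} there are $B_j\subseteq A$ such that $A/B_j\cong U_j^{(n_j)}$ and $B_j$
contains no copy of $U_j$. Then $\bigcap_jB_j$ contains no isosimple right ideal, so it is zero.
Hence $A$ embeds in $\bigoplus_jU_j^{(n_j)}$. Conversely, choose $C_j\subseteq A$ with
$C_j\cong U_j^{(n_j)}$. The right ideal $C_j\cap\sum_{i\ne j}C_i$ is annihilated by $U_j$ and embeds
in $U_j^{(n_j)}$, so it is zero by Lemma~\ref{lem:hom}(c). Thus $\bigoplus_jU_j^{(n_j)}$ embeds in
$A$, and Lemma~\ref{lem:chains}(b) applies.

(c) If $a\in I$, then $aR$ lies in a finite sum of noetherian modules. If $aR$ is noetherian, then
it has finite Goldie dimension, and $a\in I$ by (b).
\end{proof}

\section{Failure of direct finiteness}\label{sec:infinite}
We show in Theorem~\ref{thm:absorb} that $R_R\cong R_R\oplus U$ for some $U$ when $R$ is not right
noetherian. The main point is to find a suitable $U$ with $UI=U$. It comes from two opposing
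properties of an isominimal right ideal $X$: a certain factor module of $X$ is noetherian, and yet
$X\cong X\oplus U$.

\begin{lemma}\label{lem:key}
Let $Q\ne R$ be a semiprime ideal, and let $X$ be isominimal among the right ideals not contained
in $Q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The module $X/XQ$ is noetherian.
\item If $U$ is an isosimple right ideal with $d_U(X)\ge2$, then $X\cong X\oplus U$ and $UQ=U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $x\in X\setminus Q$ we have $xR\cong X$. So $X$ is cyclic, and hence so is every submodule
of $X$ not contained in $Q$. It follows that $X/(X\cap Q)$ is noetherian, and that $X/X'$ is
noetherian for every submodule $X'\not\subseteq Q$.

Since $Q$ is semiprime, $X^2\not\subseteq Q$. Choose $a\in X$ with $aX\not\subseteq Q$. Then $X/aX$
is noetherian, and so is its factor module $X/(aX+XQ)$. Left multiplication by $a$ maps $X\cap Q$
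into $XQ$, so it induces an epimorphism
\[
X/(X\cap Q)\longrightarrow(aX+XQ)/XQ .
\]
Thus $(aX+XQ)/XQ$ is noetherian as well, and (a) follows.

(b) By Lemma~\ref{lem:peel} there is an epimorphism $(\pi_1,\pi_2)\colon X\to U\oplus U$. Its
surjectivity gives $X=\ker\pi_1+\ker\pi_2$. So one of the two kernels, say $X'=\ker\pi_1$, is not
contained in $Q$. By Lemma~\ref{lem:hom}(b), $X\supseteq X'\oplus U'$ with $U'\cong U$. By the
choice of $X$, both $X'$ and $X'\oplus U'$ are isomorphic to $X$. Hence $X\cong X\oplus U$, and
therefore
\[
X/XQ\cong X/XQ\oplus U/UQ .
\]
By (a), $X/XQ$ has finite Goldie dimension, so $U/UQ=0$.
\end{proof}

\begin{proposition}\label{prop:trace}
If $R$ is not right noetherian, then there is an isosimple right ideal $U$ with $d_U(R)=\infty$ and
$UI_U=U$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:finite}(c), $I\ne R$. Let $Q/I$ be the Jacobson radical of $R/I$. Then $Q$ is a
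proper semiprime ideal, and we may choose $X$ as in Lemma~\ref{lem:key}. Since $X\not\subseteq I$,
Lemma~\ref{lem:finite}(b) gives an isosimple right ideal $U$ with $d_U(X)=\infty$. By
Lemma~\ref{lem:key}(b), $UQ=U$. Nakayama's lemma for the cyclic $R/I$-module $U/UI$ now gives
$UI=U$. Finally $UI=UI_U$, because $UU'=0$ for each isosimple right ideal $U'\not\cong U$.
\end{proof}

\begin{theorem}\label{thm:absorb}
If $R$ is not right noetherian, then $R_R\cong R_R\oplus U$ for some isosimple right ideal $U$.
\end{theorem}
\begin{proof}
Take $U$ as in Proposition~\ref{prop:trace}, and let $R=A_0\supseteq A_1\supseteq\cdots$ be the
infinite chain of Lemma~\ref{lem:peel}. Choose $n\ge1$ with $A_{n-1}\cong A_n$, and put $A=A_n$.
Then $A\oplus U$ embeds in $A$, so by Lemma~\ref{lem:chains}(b)
\begin{equation}\label{eq:A}\tag{E3.1}
A\cong A\oplus U .
\end{equation}
Since $R/A\cong U^{(n)}$ and $UI_U=U$, we have $(R/A)I_U=R/A$, that is, $R=A+I_U$. Write $1=a+c$
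with $a\in A$ and $c\in I_U$. By Lemma~\ref{lem:finite}, $cR$ is a finite direct sum of isosimple
right ideals. All of them are isomorphic to $U$, because $I_UU'=0$ for each isosimple right ideal
$U'\not\cong U$. So $cR\cong U^{(m)}$ for some $m$. The homomorphism
\[
R\longrightarrow A\oplus cR,\qquad r\longmapsto(ar,cr),
\]
is injective, and $A\oplus cR\cong A$ by~\eqref{eq:A}. Thus $R_R$ embeds in its submodule $A$. By
Lemma~\ref{lem:chains}(b), $R_R\cong A$, and \eqref{eq:A} completes the proof.
\end{proof}

\section{The ideal \texorpdfstring{$I$}{I} and the ring \texorpdfstring{$R/I$}{R/I}}\label{sec:factor}

\begin{proposition}\label{prop:factor}
The ring $R/I$ is right isoartinian and has no infinite set of orthogonal idempotents.
\end{proposition}
\begin{proof}
If $A\supseteq I$ is a right ideal, then $I$ is the sum of the isosimple submodules of $A$. So an
isomorphism between two right ideals containing $I$ maps $I$ onto $I$. This proves the first
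assertion.

Suppose that $f_1,f_2,\dots$ are nonzero orthogonal idempotents of $R/I$. Lift $f_i$ to an element
$h_i\in R$, and put $a_n=(1-h_1)\cdots(1-h_n)$. The right ideals $a_nR$ form a descending chain. By
Lemma~\ref{lem:chains}(c), $a_nR/a_{n+1}R$ is noetherian for some $n$. With $h=h_{n+1}$, its
homomorphic image $ha_nR/ha_{n+1}R$ is noetherian too. Now $ha_{n+1}\in I$, so $ha_{n+1}R$ is
noetherian. Hence $ha_nR$ is noetherian, and $ha_n\in I$ by Lemma~\ref{lem:finite}(c). But the image
of $ha_n$ in $R/I$ is $f_{n+1}\ne0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:corner}
If $R$ is prime, then there is an idempotent $e$ such that every isosimple right ideal is isomorphic
to $eR$. Moreover $I=ReR$, and $eRe$ is a principal right ideal domain.
\end{proposition}
\begin{proof}
No two nonzero right ideals annihilate each other, so all isosimple right ideals are isomorphic to
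a single one, $U$. If $R$ is right noetherian, then $R_R\cong U^{(n)}$ by Lemma~\ref{lem:finite}(b).
Otherwise $R_R\cong R_R\oplus U$ by Theorem~\ref{thm:absorb}. In both cases $U\cong eR$ for an
idempotent $e$. Every copy of $eR$ in $R$ lies in $ReR$, and $e\in I$, so $I=ReR$.

The ring $S=eRe\cong\End_R(U)$ is a domain. Let $\mathfrak a$ be a nonzero right ideal of $S$. Then
$\mathfrak aR$ is a nonzero submodule of $eR$, so it is the image of an endomorphism of $eR$. That
is, $\mathfrak aR=sR$ with $s\in S$. Multiplying on the right by $e$ gives $\mathfrak a=sS$.
\end{proof}

\section{Rings that are artinian modulo the socle}\label{sec:socle}
In this section $R$ is any semiprime ring, and $H$ is its socle, which is the same on both sides.
Every minimal right ideal is generated by an idempotent. By induction, every semisimple right ideal
of finite length is a direct summand of $R_R$, and hence of each right ideal that contains it.

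We write $\overline A$ for the image of a right ideal $A$ in $R/H$. If $B\subseteq A$ and
$\overline B=\overline A$, then $A=B\oplus D$, where $D$ is a complement of $B\cap H$ in $A\cap H$.
In particular, if $X$ and $X'$ are finitely generated right ideals with $\overline X=\overline{X'}$,
then
\begin{equation}\label{eq:stable}\tag{E5.1}
X+X'=X\oplus E=X'\oplus E'
\end{equation}
with $E$ and $E'$ semisimple of finite length.

\begin{definition}
We call $R$ \emph{right absorbing} if $X\cong X\oplus U$ for every finitely generated right ideal
$X$ and every minimal right ideal $U$ with $d_U(X)=\infty$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that $R/H$ is right artinian. Then $R$ is right isoartinian if and only if it is right
absorbing and has finitely many minimal right ideals up to isomorphism.
\end{proposition}
\begin{proof}
Let $R$ be right isoartinian. The finiteness follows from Lemma~\ref{lem:finite}(a). If $U$ is a
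minimal right ideal and $d_U(X)=\infty$, take the chain $X=X_0\supseteq X_1\supseteq\cdots$ of
Lemma~\ref{lem:peel}. As $U$ is projective, $X\cong X_n\oplus U^{(n)}$ for all $n$. Choosing $n$
with $X_n\cong X_{n+1}$ gives $X\oplus U\cong X_{n+1}\oplus U^{(n+1)}\cong X$.

For the converse, let $\mathcal U$ be a finite set of representatives of the minimal right ideals,
and let $A_1\supseteq A_2\supseteq\cdots$ be right ideals. After dropping finitely many terms, all
the $\overline{A_n}$ are equal. Since $R/H$ is right noetherian, there are finitely generated right
ideals $X_n\subseteq A_n$ with $\overline{X_n}=\overline{A_n}$.

\emph{Step 1: the $X_n$ can be chosen isomorphic.} By~\eqref{eq:stable}, the set
$\Omega=\{U\in\mathcal U:d_U(X_n)=\infty\}$ does not depend on $n$. Splitting off a semisimple
summand of finite length from each $X_n$, we may assume that $d_U(X_n)=0$ for
$U\in\mathcal U\setminus\Omega$. Write $X_1+X_n=X_1\oplus E=X_n\oplus E'$ as in~\eqref{eq:stable},
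and factor out the sum of all simple submodules whose type is not in $\Omega$. We obtain
$X_1\oplus E_0\cong X_n\oplus E_0'$, where $E_0$ and $E_0'$ are finite direct sums of members of
$\Omega$. Since $R$ is right absorbing, $X_1\cong X_n$.

\emph{Step 2: the complements.} Write $A_n=X_n\oplus D_n$ with $D_n$ semisimple. For
$U\in\mathcal U$ let the cardinal $\kappa_n(U)$ be the multiplicity of $U$ in $D_n$, except that we
put $\kappa_n(U)=0$ if $U\in\Omega$ and this multiplicity is finite. By absorption and Step~1,
\[
A_n\cong X_1\oplus\bigoplus_{U\in\mathcal U}U^{(\kappa_n(U))}.
\]
As $\mathcal U$ is finite and the cardinals are well ordered, it remains to see that
$\kappa_{n+1}(U)\le\kappa_n(U)$. If $U\notin\Omega$, this holds because $\kappa_n(U)$ is the
multiplicity of $U$ in the socle of $A_n$. If $U\in\Omega$, consider the natural map
\[
D_{n+1}\cong A_{n+1}/X_{n+1}\longrightarrow A_n/(X_n+X_{n+1}).
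\]
Its kernel has finite length by~\eqref{eq:stable}, and its target is a factor module of $D_n$. So if
the multiplicity of $U$ in $D_{n+1}$ is infinite, it is at most the multiplicity of $U$ in $D_n$. If
it is finite, then $\kappa_{n+1}(U)=0$.
\end{proof}

\section{The rings \texorpdfstring{$R_S$ and $R_\Lambda$}{RS and RLambda}}\label{sec:examples}
Let $S$ be a $K$-algebra that is a domain. Regard $V=S[Y]$ as a free right $S$-module with basis
$1,Y,Y^2,\dots$, and write its endomorphisms as matrices, with matrix units $e_{ij}$ $(i,j\ge0)$.
Let $\M$ be the set of matrices over $S$ with finitely many nonzero entries. Let $y$ be
multiplication by $Y$, let $x$ be the transpose of $y$, and put $e=e_{00}$. Then $xy=1$ and
$yx=1-e$.

\begin{definition}
$R_S$ is the $K$-subalgebra of $\End_S(V)$ generated by $x$, $y$ and $\M$.
\end{definition}

The set $\M$ is an ideal of $R_S$, and $R_S/\M\cong K[y,y^{-1}]$ and $eR_Se\cong S$. If $a,b\in R_S$
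have nonzero entries $a_{ij}$ and $b_{kl}$, then $ae_{jk}b\ne0$, so $R_S$ is prime. For $S=K$ the
next result is contained in~\cite{IS}, and our proof follows the same lines.

\begin{proposition}\label{prop:RS}
Let $S$ be a principal right ideal domain, and let $A$ be a right ideal of $R=R_S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A\subseteq\M$, then $AV$ is a free $S$-module of some rank $\kappa\le\aleph_0$, and
$A\cong(eR)^{(\kappa)}$.
\item If $A\not\subseteq\M$, then $A\cong R_R$.
\end{enumerate}
Consequently $R$ is right isoartinian and $eR$ is isosimple.
\end{proposition}
\begin{proof}
(a) Right multiplication by the matrices $se_{ij}$, $s\in S$, shows that $A$ consists of all
matrices in $\M$ whose columns lie in $W=AV$. Over a principal right ideal domain, a submodule of a
free module of countable rank is free of rank at most $\aleph_0$. An $S$-isomorphism
$W\to S^{(\kappa)}$, applied to each column, is an $R$-isomorphism $A\to(eR)^{(\kappa)}$. Since $S_S$
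is uniform, $\kappa$ is the Goldie dimension of $W$, so it does not increase when $A$ decreases.

(b) The image of $A$ in $K[y,y^{-1}]$ is generated by a monic polynomial $p(y)\in K[y]$. Thus
$p(y)+f\in A$ for some $f\in\M$. For large $N$ we have $fy^N=0$, so $b=p(y)y^N\in A$ and
$A\subseteq bR+\M$. The operator $b$ is multiplication by a monic polynomial, say of degree $d$. So
$b$ is injective, and division with remainder gives $V=bV\oplus gV$, where $g=\sum_{i<d}e_{ii}$. It
follows that $bR+\M=bR\oplus g\M$. By the modular law and (a),
\[
A=bR\oplus(A\cap g\M)\cong R\oplus(eR)^{(m)}\qquad\text{for some }m\le d.
\]
Since $R=yR\oplus eR\cong R\oplus eR$, we get $A\cong R$.

A descending chain of right ideals either has all its terms isomorphic to $R$, or eventually lies in
$\M$, where the ranks $\kappa$ stabilize. A nonzero submodule of $eR$ has $\kappa=1$. This proves
the last sentence.
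\end{proof}

The second construction enlarges a ring of operators on power series by all operators of finite
rank, as in~\cite{NY}. We use expansions at several points, chosen so that
Proposition~\ref{prop:criterion} applies.

Let $K$ and $\Lambda$ be as in Theorem~\ref{thm:examples}(2). Choose left ideals
$\Lambda=L_0\supset L_1\supset\dots\supset L_n=0$ with one-dimensional factors, and let
$M_1,\dots,M_{2n}$ be the left $\Lambda$-modules
\[
\Lambda/L_1,\ \dots,\ \Lambda/L_n,\ L_0,\ \dots,\ L_{n-1}.
\]
Choose distinct $\lambda_1,\dots,\lambda_{2n}\in K$, and put $z_j=t-\lambda_j$ and
\[
V_j=M_j\otimes_KK[[z_j]],\qquad V=\bigoplus_jV_j,\qquad
\widehat V=\bigoplus_jM_j\otimes_KK((z_j)).
\]
The algebra $T=\Lambda\otimes_KK(t)$ acts faithfully on $\widehat V$ from the left, and its
subalgebra $\Lambda[t]$ preserves $V$. Let $\F$ be the ideal of operators of finite rank in
$\End_K(V)$.

\begin{definition}
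$R_\Lambda$ is the set of all $r\in\End_K(V)$ for which there is $a\in T$ such that
$r-a|_V\colon V\to\widehat V$ has finite rank.
\end{definition}

\begin{lemma}\label{lem:RL}
$R=R_\Lambda$ is a prime algebra containing $\Lambda[t]$. Its socle is $\F$, and $R/\F\cong T$. Each
$z_j$ has a left inverse in $R$.
\end{lemma}
\begin{proof}
If $0\ne a\in T$, then $aV$ is a nonzero torsion-free $K[t]$-module, so it is infinite-dimensional.
Hence the element $a$ in the definition is determined by $r$. The identity
$rr'-aa'=(r-a)r'+a(r'-a')$ on $V$ shows that $R$ is an algebra and that $r\mapsto a$ is a
homomorphism, with kernel $\F$. Let $\pi\colon\widehat V\to V$ be a $K$-linear projection. For
$a\in T$ the space $(aV+V)/V$ is finite-dimensional, so $\pi a|_V$ lies in $R$ and maps to $a$. Thus
$R/\F\cong T$. The operator $\pi z_j^{-1}|_V$ is a left inverse of $z_j$.

Let $U=\Hom_K(V,K)$, a simple right $R$-module. Composing with operators of rank one, as in
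\cite[Proposition~3.1 and Lemma~4.2]{NY}, we see that $r\F r'\ne0$ for nonzero $r,r'\in R$, and that
every right ideal $A$ satisfies
\begin{equation}\label{eq:soc}\tag{E6.1}
A\cap\F=\{f\in\F:\im f\subseteq AV\}\cong AV\otimes_KU .
\end{equation}
So $R$ is prime, and $\F$ is a semisimple essential right ideal. Hence $\F$ is the socle.
\end{proof}

\begin{proposition}\label{prop:RL}
The ring $R=R_\Lambda$ is right and left isoartinian.
\end{proposition}
\begin{proof}
The ring $T$ is artinian. All minimal right ideals of $R$ are isomorphic to $U=\Hom_K(V,K)$, and all
minimal left ideals are isomorphic to $V$. By Proposition~\ref{prop:criterion} it suffices to prove
that $R$ is right and left absorbing.

\emph{Step 1: a reduction.} Let $X'$ be a finitely generated right ideal with $d_U(X')=\infty$. Then
its image in $T$ is nonzero. Clearing denominators, we find $a_1,\dots,a_m\in\Lambda[t]$, not all
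zero, such that $X=\sum_ia_iR$ has the same image. By~\eqref{eq:stable},
$X'\oplus U^{(p)}\cong X\oplus U^{(q)}$ for some integers $p,q$. A module with local endomorphism
ring, such as $U$, can be cancelled from direct sums~\cite{Ev}. So $X\cong X\oplus U$ implies
$X'\cong X'\oplus U$. In the same way, on the left it suffices to treat the left ideals
$Y=\sum_iRa_i$ with $a_i\in\Lambda[t]$ not all zero.

\emph{Step 2: right ideals.} For a left $\Lambda$-module $M$ put
\[
\rho(M)=\dim_{K(t)}\sum_ia_i\bigl(M\otimes_KK(t)\bigr).
\]
Then $\rho(\Lambda/L_l)$ is the dimension of the image of $\sum_ia_iT$ in $T/(L_l\otimes_KK(t))$. As
$l$ runs from $0$ to $n$, it goes from $0$ to a positive value in steps of $0$ or $1$. So
$\rho(M_j)=1$ for some $j$. Put $z=z_j$.

The operator $z$ is injective and commutes with the $a_i$, so $X\cong zX\subseteq X$. Moreover $zX$
and $X$ have the same image in $T$. Hence $X=zX\oplus D$, where by~\eqref{eq:soc}
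\[
D\cong(X\cap\F)/(zX\cap\F)\cong(W/zW)\otimes_KU,\qquad W=XV=\sum_ia_iV .
\]
Now $W=\bigoplus_lW_l$, where $W_l=\sum_ia_iV_l$ is a free $K[[z_l]]$-module of rank $\rho(M_l)$.
Since $z$ is invertible in $K[[z_l]]$ for $l\ne j$, we get $\dim_KW/zW=\rho(M_j)=1$. Therefore
$X\cong X\oplus U$.

\emph{Step 3: left ideals.} Let $\sigma(M)$ be the codimension over $K(t)$ of the common kernel of
the $a_i$ in $M\otimes_KK(t)$. As $l$ runs from $n$ down to $0$, $\sigma(L_l)$ goes from $0$ to a
positive value in steps of $0$ or $1$. So $\sigma(M_j)=1$ for some $j$. Put $z=z_j$. Since $Rz=R$ by
Lemma~\ref{lem:RL}, right multiplication by $z$ is a surjective endomorphism of $Y$. Let $N$ be its
kernel. Elements of $N$ vanish on $zV$, so they have finite rank.

Let $Z$ be the common kernel of the $a_i$ in $V$. Every element of $Y$ vanishes on $Z$. Conversely,
an operator $f\in\F$ that vanishes on $Z$ factors through $(a_1,\dots,a_m)\colon V\to V^{(m)}$ by a
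map of finite rank, so $f\in\sum_i\F a_i\subseteq Y$. Therefore
\[
N\cong\Hom_K\bigl(V/(Z+zV),V\bigr).
\]
The space $V/Z$ is the direct sum of the $V_l/(Z\cap V_l)$. Each of these is a torsion-free, hence
free, $K[[z_l]]$-module of rank $\sigma(M_l)$. So $\dim_KV/(Z+zV)=\sigma(M_j)=1$, and $N\cong V$.
Being a minimal left ideal, $N$ is a direct summand of $Y$. Thus $Y\cong Y/N\oplus N\cong Y\oplus V$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is clear. If $xy=1\ne yx$, then the elements $y^n(1-yx)x^n$,
$n\ge0$, are nonzero orthogonal idempotents~\cite{Ja}; this gives (2)$\Rightarrow$(3). An isomorphism
$R_R\cong R_R\oplus U$ with $U\neq0$ yields a split epimorphism $R_R\to R_R$ that is not injective,
so (3)$\Rightarrow$(4). The implication (4)$\Rightarrow$(1) is Theorem~\ref{thm:absorb}.

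The element $1-yx$ of $\JK$ is nonzero and lies in every nonzero ideal \cite[Theorem~1]{IS}. So two
elements $x,y$ of a $K$-algebra with $xy=1\ne yx$ generate a copy of $\JK$, and a $K$-algebra
contains $\JK$ exactly when it is not directly finite. For $S=K$, the algebra $R_S$ is generated by
$x$ and $y$, since $e_{ij}=y^iex^j$. Hence it is isomorphic to $\JK$, and the last assertion is the
case $S=K$ of Theorem~\ref{thm:examples}(1), proved below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We saw after Lemma~\ref{lem:hom} that $I$ is an ideal. By Proposition~\ref{prop:factor}, $R/I$ is
right isoartinian and has no infinite set of orthogonal idempotents. If it is semiprime, then it is
right noetherian by Theorem~\ref{thm:main}, and it has the stated form by \cite[Theorem~4.7]{FN}.
Statement (2) is Proposition~\ref{prop:corner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
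A regular ring is semiprime, and its finitely generated right ideals are generated by idempotents.
So (3) says that $R$ is right absorbing. By Proposition~\ref{prop:criterion}, (1)--(3) imply that
$R$ is right isoartinian.

Conversely, let $R$ be right isoartinian. An isosimple right ideal is uniform, and its submodules
are cyclic, hence direct summands. It is therefore minimal, and $I=\Soc R$. A regular ring with no
infinite set of orthogonal idempotents is semisimple artinian \cite[Corollary~2.16]{Go}, so
Proposition~\ref{prop:factor} gives (1). Then (2) and (3) follow from
Proposition~\ref{prop:criterion}.

Finally, the conditions are left-right symmetric. The duality $\Hom_R(-,R)$ between finitely
generated projective right and left modules sends $fR$ to $Rf$ for each idempotent $f$. It matches
minimal right ideals with minimal left ideals, and it preserves finite direct sums. The hypothesis
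on $X$ in (3) means that $U^{(n)}$ is isomorphic to a direct summand of $X$ for every $n$, and this
is also preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(1) The ring $R=R_S$ is prime. It is not directly finite, so it is noetherian on neither side. By
Proposition~\ref{prop:RS}, $R$ is right isoartinian, $eR$ is isosimple, and a minimal right ideal
must be isomorphic to $eR$. So the socle can be nonzero only if $S\cong\End_R(eR)$ is a division
ring.

Transposition gives $(R_S)^{\mathrm{op}}\cong R_{S^{\mathrm{op}}}$. Hence $R$ is left isoartinian if
$S$ is a principal left ideal domain. Conversely, let $R$ be left isoartinian, and let
$\mathfrak a$ be a nonzero left ideal of $S=eRe$. For $0\ne s\in\mathfrak a$ we have
$Re\cong Rs\subseteq R\mathfrak a\subseteq Re$. So $R\mathfrak a\cong Re$, by the left version of
Lemma~\ref{lem:chains}(b). Therefore $\mathfrak a=eR\mathfrak a\cong eRe$ as left $S$-modules, and
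$\mathfrak a$ is principal.

(2) Combine Lemma~\ref{lem:RL} and Proposition~\ref{prop:RL}. The operator $z_1$ is left invertible
but not surjective, so $R_\Lambda$ is not directly finite, and it is noetherian on neither side.
\end{proof}

\begin{remark}\label{rem:nonprojective}
The projectivity in Theorem~\ref{thm:structure}(2) fails for semiprime rings, so the right ideal $U$
in Proposition~\ref{prop:trace} has to be selected with some care. Let $R_0$ be the ring
of~\cite{NY} and $\F$ its ideal of operators of finite rank. Then $L=R_0/\F$ is a field, and every
right ideal of $R_0$ not contained in $\F$ is isomorphic to $R_0$ \cite[Theorem~4.12]{NY}. Put
\[
R=\{(r,d)\in R_0\times L[[t]]:\ r+\F=d(0)\}.
\]
This is a subdirect product of two prime rings, so it is semiprime.

A right ideal $A\not\subseteq\F\times tL[[t]]$ contains $0\times tL[[t]]$, and its image in $R_0$ is
$uR_0$ for some $u\notin\F$ with zero right annihilator. Hence $A=(u,u+\F)R\cong R$. A right ideal
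inside $\F\times tL[[t]]$ is the product of a right ideal of $R_0$ and an ideal of $L[[t]]$, because
$f\in f\F$ for every $f\in\F$. Since $R_0$ and $L[[t]]$ are right isoartinian, so is $R$. The right
ideal $U=0\times tL[[t]]$ is isosimple. Each copy of $U$ in $R$ is annihilated by $\F\times0$, so it
lies in $U$ and contains no nonzero idempotent. Thus the cyclic module $U$ is not projective.
\end{remark}

\begin{remark}
Theorems~\ref{thm:structure} and~\ref{thm:examples} do not determine all the rings that occur as
$R/I$. In particular, we do not know whether $R/I$ is always right noetherian modulo its prime
radical.
\end{remark}

\end{document}
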